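\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\Y{\mathcal{Y}}
\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\FF{\mathbb{F}}
\def\GG{\mathbb{G}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\UU{\mathbb{U}}
\def\ZZ{\mathbb{Z}}
\def\a{\mathbf{a}}
\def\b{\mathbf{b}}
\def\e{\mathbf{e}}
\def\m{\mathbf{m}}
\def\s{\mathbf{s}}
\def\t{\mathbf{t}}
\def\u{\mathbf{u}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\X{\mathbf{X}}
\def\0{\mathbf{0}}
\def\1{\mathbf{1}}
\def\d{\mathrm{d}}
\def\eps{\varepsilon}
\def\VHK{V_{\mathrm{HK}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of weak convergence for empirical copula processes indexed by functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
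Radulovi\'c, Wegkamp and Zhao showed that weak convergence of a process $\GG_n$ on $[0,1]^d$ carries over to the integrals $\int f\,\d\GG_n$, indexed by right-continuous functions of uniformly bounded Hardy-Krause variation. We derive this theorem from a telescoping sum, dominated convergence and the Hahn-Banach theorem. Of the theory of Hardy-Krause variation, only the definition is applied to $f$.\\
We also give short proofs of their theorem on copula processes indexed by smooth functions and of their integration by parts formula.\\

\noindent Running title: A short proof for empirical copula processes\\

\noindent MSC2020 Subject classification: Primary 60F17; secondary 26B30, 62G30.
\end{abstract}

\section{Introduction}

Consider observations $\X_1,\ldots,\X_n$ in $\RR^d$ whose common distribution function $F$ has continuous marginals and copula $C$. Write $\FF_n$ for their empirical distribution function and $\FF_{n1},\ldots,\FF_{nd}$ for its marginals. The normalized ranks have distribution function
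\[
\bar\CC_n(\u)=\frac1n\sum_{i=1}^n 1\{\FF_{n1}(X_{i1})\le u_1,\ldots,\FF_{nd}(X_{id})\le u_d\},\qquad \u\in[0,1]^d,
\]
and a class $\G$ of functions on $[0,1]^d$ gives rise to the process of rank statistics
\begin{equation}\label{Z}
\bar\ZZ_n(g)=\sqrt n\int g\,\d(\bar\CC_n-C),\qquad g\in\G .
\end{equation}
For indicators of boxes $[\0,\u]$ this is the empirical copula process studied by Fermanian et al.~(2004) and Segers~(2012), among others.

Radulovi\'c, Wegkamp \& Zhao~(2017), henceforth RWZ, proved that (\ref{Z}) has a Gaussian limit when either the copula or the index functions are smooth. Their central result, Theorem~\ref{thm:general} below, is not specific to copulas. It transfers weak convergence from a process $\GG_n$ to the integrals $\int f\,\d\GG_n$ of functions of bounded Hardy-Krause variation. Our question is: {\em How much must one know about such functions in order to prove this theorem?}

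The proofs known to us all start from a structure theorem for $f$. RWZ, following the univariate argument of Radulovi\'c \& Wegkamp~(2017), represent $f$ and its sections by signed measures, using Aistleitner \& Dick~(2015). They then establish an integration by parts formula with $3^d$ terms and control a remainder caused by the jumps of $\GG_n$. This can be shortened by applying Fubini's theorem directly to the measure of $f$, which exhibits $f$ as a mixture of indicators; for this point of view see Gill et al.~(1995) and Van der Laan \& Malenica~(2018, Section~3.1). One still needs the multivariate Jordan decomposition of $f$, the construction of its measure, and a bound on the total variation of that measure. Kroll~(2024) avoids integration by parts, and needs no continuity of $f$ or of the limit, by means of a Koksma-Hlawka inequality for linear operators. He builds on the theorem of Aistleitner et al.~(2017) that the Hardy-Krause variation equals a variation defined by Pausinger \& Svane~(2015) through uniform approximation by simple functions.

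We show that no structure theorem is needed. Rounding the argument of $f$ up to a grid produces a finite combination of indicators of boxes, and the absolute values of its coefficients add up to the very sum that defines the variation. Pointwise convergence of these step functions is enough, and it comes for free if the grid is refined one coordinate at a time. It follows that $\int f\,\d\GG_n$ is the image of $\GG_n$ under a bounded linear map, with no remainder.

The ingredients are classical. The inequality we prove on the way is the Koksma-Hlawka inequality (Hlawka, 1961), extended to general measures by G\"otz~(2002) and Aistleitner \& Dick~(2015). Our telescoping sum is a compact form of the Abel summation behind its standard proof (Zaremba, 1968). The use of such an inequality to extend weak convergence is due to Kroll~(2024), and the continuous mapping strategy is that of RWZ. Our contribution is the short route from the definition to the theorem.

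Section~2 contains the general theorem and its complete proof. Section~3 states the two theorems for copula processes, and Section~4 proves the second of them. The appendix derives the integration by parts formula of RWZ, although nothing else depends on it.

\subsection{Notations}

Inequalities between vectors hold componentwise, $\0$ and $\1$ are the extreme corners of $[0,1]^d$, and $\e_j$ is the $j$th unit vector. As in RWZ, $\x_I$ collects the coordinates of $\x$ in $I\subset\{1,\ldots,d\}$, the complement of $I$ is $-I$, and a colon joins disjoint groups of coordinates into one vector. For positive integers $\m=(m_1,\ldots,m_d)$, let
\[
\Y_\m=\prod_{j=1}^d\Big\{0,\frac1{m_j},\frac2{m_j},\ldots,1\Big\},\qquad
\pi_\m(\x)=\Big(\frac{\lceil m_1x_1\rceil}{m_1},\ldots,\frac{\lceil m_dx_d\rceil}{m_d}\Big).
\]
Thus $\pi_\m(\x)$ is the smallest point $\y$ of the grid $\Y_\m$ with $\y\ge\x$. We write $\Y_m$ and $\pi_m$ if every $m_j$ equals $m$. The space $\ell^\infty(S)$ of bounded functions on $S$ carries the supremum norm $\|\cdot\|_\infty$. Weak convergence is understood as in Van der Vaart \& Wellner~(1996), with outer probabilities where necessary. Results of RWZ are numbered as in their arXiv version.

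\section{A general result}

For $f:[0,1]^d\to\RR$ and $I\subset\{1,\ldots,d\}$, the increment of $f$ over a box $(\a_I,\b_I]$ in the face $\{\x_{-I}=\1_{-I}\}$ is
\[
\Delta_If(\a_I,\b_I)=\sum_{J\subset I}(-1)^{|J|}f(\a_J:\b_{I\setminus J}:\1_{-I}).
\]
Let $V_I(f)$ be the supremum of $\sum|\Delta_If(\a_I,\b_I)|$, where the sum runs over the cells of a product of $|I|$ finite partitions of $(0,1]$ into intervals, and the supremum is over all such products. In particular, $V_\emptyset(f)=|f(\1)|$. The Hardy-Krause variation, with this constant term included as in RWZ, is
\[
\VHK(f)=\sum_{I\subset\{1,\ldots,d\}}V_I(f).
\]

\noindent{\bf Assumption F.} The function $f$ is right-continuous in each coordinate separately, and $\VHK(f)<\infty$.\\

Let $\DD\subset\ell^\infty([0,1]^d)$ be the linear space of distribution functions $H(\x)=\mu([\0,\x])$ of finite signed Borel measures $\mu$ on $[0,1]^d$, and write $\int f\,\d H=\int f\,\d\mu$.

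\begin{theorem}[RWZ, Theorem 1]\label{thm:general}
Suppose that the processes $\GG_n$ have paths in $\DD$ almost surely and converge weakly in $\ell^\infty([0,1]^d)$ to a continuous Gaussian process $\GG$. If every $f\in\F$ satisfies assumption~F with $\VHK(f)\le T<\infty$, then $\{\int f\,\d\GG_n,\ f\in\F\}$ converges weakly in $\ell^\infty(\F)$ to a tight Gaussian process.
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

RWZ word the condition on the paths as assumption~F. The two wordings are equivalent, since $\DD$ is exactly the set of functions satisfying assumption~F (Aistleitner \& Dick, 2015, Theorem~3). That fact is how RWZ give a meaning to $\d\GG_n$ in their statement, and it plays no part in our proof. Empirical processes and copula processes lie in $\DD$ by construction. RWZ assume in addition that $\GG_n(\u)=0$ whenever some $u_j=0$, which we do not need.

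\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:proof}

We first prove the Koksma-Hlawka inequality in the form that we use.

\begin{proposition}\label{prop}
A function $f$ satisfying assumption~F is bounded and Borel measurable, and
\[
\Big|\int f\,\d H\Big|\le\VHK(f)\,\|H\|_\infty\qquad\text{for all }H\in\DD.
\]
\end{proposition}

\begin{proof}
Set $f=0$ outside $[0,1]^d$. Fix $\m$, let $D_jh(\y)=h(\y)-h(\y+\e_j/m_j)$, and put $c_\m=D_1\cdots D_df$. For $\z\in\Y_\m$, the sum of $c_\m(\y)$ over the grid points $\y\ge\z$ telescopes in each coordinate and equals $f(\z)$. Taking $\z=\pi_\m(\x)$ gives
\begin{equation}\label{telescope}
f(\pi_\m(\x))=\sum_{\y\in\Y_\m}c_\m(\y)\,1\{\x\le\y\},\qquad\x\in[0,1]^d.
\end{equation}
Group the grid points according to the set $I=\{j:y_j<1\}$. A step from $\y$ in a direction $j\notin I$ leaves the cube, so
\begin{equation}\label{coef}
c_\m(\y)=(-1)^{|I|}\Delta_If(\y_I,\y_I^+),\qquad\text{where }y_j^+=y_j+1/m_j.
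\end{equation}
The group $I$ therefore contributes at most $V_I(f)$ to $\sum_\y|c_\m(\y)|$, and the whole sum is at most $\VHK(f)$. By (\ref{telescope}), the function $h=f\circ\pi_\m$ has the properties
\[
h\text{ is Borel},\qquad\|h\|_\infty\le\VHK(f),\qquad\Big|\int h\,\d H\Big|\le\VHK(f)\,\|H\|_\infty .
\]
By dominated convergence, they pass to pointwise limits of sequences. Let $m_1\to\infty$, then $m_2\to\infty$, and so on. By right-continuity in the $j$th coordinate, the $j$th limit replaces the argument $\lceil m_jx_j\rceil/m_j$ by $x_j$. After $d$ limits we arrive at $h=f$.
\end{proof}

We now prove the theorem. For each $f\in\F$, the linear functional $H\mapsto\int f\,\d H$ on $\DD$ has norm at most $T$. By the Hahn-Banach theorem, it extends to a linear functional $\Gamma_f$ on $\ell^\infty([0,1]^d)$ of norm at most $T$. Hence
\[
\Gamma:\ell^\infty([0,1]^d)\to\ell^\infty(\F),\qquad\Gamma(H)=(\Gamma_f(H))_{f\in\F},
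\]
is linear and continuous. The process $\{\int f\,\d\GG_n,\ f\in\F\}$ equals $\Gamma(\GG_n)$ almost surely, so it converges weakly to $\Gamma(\GG)$ by the continuous mapping theorem (Van der Vaart \& Wellner, 1996, Theorem~1.3.6).

The limit is tight because $\GG$ takes its values in the separable Banach space $C([0,1]^d)$. Finally, the step functions $\GG^{(m)}(\x)=\GG(\lfloor mx_1\rfloor/m,\ldots,\lfloor mx_d\rfloor/m)$ converge uniformly to $\GG$, so $\Gamma(\GG^{(m)})\to\Gamma(\GG)$ almost surely. Each $\Gamma(\GG^{(m)})$ is a linear function of the normal vector $(\GG(\y))_{\y\in\Y_m}$. Therefore $\Gamma(\GG)$ is Gaussian.
\qed

\subsection*{Remarks}
\begin{itemize}
\item The limit does not depend on the choice of the extensions. Indeed, $\GG^{(m)}$ is the distribution function of a signed measure on $\Y_m$, where $f=f\circ\pi_m$. So (\ref{telescope}) gives $\Gamma_f(\GG^{(m)})=\sum_\y c_\m(\y)\GG(\y)$ with $\m=(m,\ldots,m)$. By (\ref{coef}), these are Riemann-Stieltjes sums for the expression obtained by RWZ,
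\[
\Gamma_f(\GG)=\sum_{I\subset\{1,\ldots,d\}}(-1)^{|I|}\int_{(\0_I,\1_I]}\GG(\x_I:\1_{-I})\,\d f(\x_I:\1_{-I}),
\]
in which the term $I=\emptyset$ is $\GG(\1)f(\1)$.

\item The assumptions on $\GG$ were used only to show that $\Gamma(\GG)$ is tight and Gaussian. The convergence itself holds for any weak limit $\GG$.

\item As in Kroll~(2024), right-continuity of $f$ can be dropped. Let $f$ be Borel with $\VHK(f)<\infty$. The telescoping argument works on any finite product grid containing $\0$ and $\1$. A grid through the atoms yields the inequality of Proposition~\ref{prop} for finitely supported $\mu$, and in particular shows that $f$ is bounded. In general, write $\mu=aP-bQ$ with probability measures $P$ and $Q$, and apply the inequality to $aP_N-bQ_N$, where $P_N$ and $Q_N$ are empirical measures of i.i.d.\ samples from $P$ and $Q$. As $N\to\infty$, the left side converges by the strong law of large numbers and the right side by the Glivenko-Cantelli theorem. The rest of the proof is unchanged.
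\end{itemize}

\section{Empirical copula processes indexed by functions}

\subsection{Smooth copula functions}

The first copula theorem allows dependent observations.

\begin{theorem}[RWZ, Theorem 4]\label{thm:bv}
Suppose that $\sqrt n(\bar\CC_n-C)$ has a continuous Gaussian weak limit in $\ell^\infty([0,1]^d)$. If every $g\in\G$ satisfies assumption~F with $\VHK(g)\le T<\infty$, then $\bar\ZZ_n$ has a Gaussian weak limit in $\ell^\infty(\G)$.
\end{theorem}
\begin{proof}
Both $\bar\CC_n$ and $C$ lie in $\DD$. Apply Theorem~\ref{thm:general} to $\GG_n=\sqrt n(\bar\CC_n-C)$.
\end{proof}

For i.i.d.\ observations, the hypothesis on $\bar\CC_n$ holds if each $\partial C/\partial u_k$ exists and is continuous on $\{\u\in[0,1]^d:0<u_k<1\}$; see Segers~(2012).

\subsection{Smooth index functions}

The second copula theorem puts no condition on $C$. Write $\dot g_k=\partial g/\partial u_k$.

\begin{theorem}[RWZ, Theorem 6]\label{thm:smooth}
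Suppose that
\begin{itemize}
\item[-] the $\X_i$ are i.i.d., with continuous marginals and copula $C$;
\item[-] the class $\G$ is uniformly bounded and $C$-Donsker;
\item[-] the derivatives $\dot g_k$, $g\in\G$, $1\le k\le d$, exist and form a uniformly bounded, uniformly equicontinuous family on $[0,1]^d$.
\end{itemize}
Then $\bar\ZZ_n$ has a Gaussian weak limit in $\ell^\infty(\G)$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:smooth}.
\end{proof}

Van der Vaart \& Wellner~(2007, Corollary~5.4) gave an earlier result of this kind under a uniform entropy condition. We use the same linearization as RWZ. They split the remainder in two and treat one part with covering numbers of monotone functions and a uniform law of large numbers for classes that change with $n$. We bound the whole remainder at once by rounding to a grid. This is the familiar way to make weak convergence uniform over an equicontinuous class, as in Ranga Rao~(1962).

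\section{Proof of Theorem~\ref{thm:smooth}}\label{sec:smooth}

\subsection{Notation}

Replacing $X_{ik}$ by $F_k(X_{ik})$, where $F_k$ is the $k$th marginal of $F$, almost surely preserves the ranks. We may thus assume $F=C$. Let $\UU_n=\sqrt n(\FF_n-C)$, with marginals $\UU_{nk}(t)=\sqrt n(\FF_{nk}(t)-t)$, and set
\[
A_n=\sum_{k=1}^d\|\UU_{nk}\|_\infty,\qquad
W_{nm}=\sum_{k=1}^d\sup_{|s-t|\le1/m}|\UU_{nk}(s)-\UU_{nk}(t)|.
\]
By the classical Donsker theorem, $\UU_n$ converges weakly in $\ell^\infty([0,1]^d)$ to a continuous Gaussian process. Consequently,
\begin{equation}\label{donsker}
A_n=O_p(1)\qquad\text{and}\qquad\lim_{m\to\infty}\limsup_{n\to\infty}\PP\{W_{nm}>\eps\}=0\quad\text{for all }\eps>0.
\end{equation}
Let $M$ be a common bound for the $|\dot g_k|$, and let
\[
\omega(\delta)=\sup\big\{|\dot g_k(\x)-\dot g_k(\y)|:\ g\in\G,\ k\le d,\ \max_j|x_j-y_j|\le\delta\big\},
\]
so that $\omega(\delta)\to0$ as $\delta\downarrow0$. Finally, put
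\[
t_g(\x)=\sum_{k=1}^d\int\dot g_k(\u)\,1\{x_k\le u_k\}\,\d C(\u),\qquad
\widetilde\ZZ_n(g)=\int(g+t_g)\,\d\UU_n .
\]

\subsection{The linear term}

Because $C$ has uniform marginals, the $k$th summand of $t_g$ is an $M$-Lipschitz function of $x_k$ alone that vanishes at $x_k=1$. Hence $t_g$ is continuous, $V_I(t_g)\le M$ if $|I|=1$, and $V_I(t_g)=0$ otherwise. By Theorem~\ref{thm:general} with $T=dM$, the process $\int t_g\,\d\UU_n$ is asymptotically tight in $\ell^\infty(\G)$. So is $\int g\,\d\UU_n$, since $\G$ is Donsker, and hence so is their sum $\widetilde\ZZ_n$. Its finite-dimensional distributions converge by the central limit theorem. Thus $\widetilde\ZZ_n$ converges weakly to a Gaussian process (Van der Vaart \& Wellner, 1996, Theorem~1.5.4).

\subsection{The remainder}

Fix $g\in\G$ and define
\[
p(\x)=\sqrt n\,\{g(\FF_{n1}(x_1),\ldots,\FF_{nd}(x_d))-g(\x)\},\qquad
q(\x)=\sum_{k=1}^d\dot g_k(\x)\,\UU_{nk}(x_k).
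\]
We have $\bar\ZZ_n(g)=\int g\,\d\UU_n+\int p\,\d\FF_n$, and $\int t_g\,\d\UU_n=\int q\,\d C$ by Fubini's theorem. Therefore
\[
\bar\ZZ_n(g)-\widetilde\ZZ_n(g)=\int p\,\d\FF_n-\int q\,\d C .
\]
The mean value theorem, applied in one coordinate at a time, gives $p(\x)=\sum_k\dot g_k(\z^{(k)})\,\UU_{nk}(x_k)$ for points $\z^{(k)}$ whose coordinates are within $A_n/\sqrt n$ of those of $\x$. So both $p$ and $q$ are uniformly within $MW_{nm}+A_n\,\omega(1/m+A_n/\sqrt n)$ of the step function $q\circ\pi_m$. This step function is bounded by $MA_n$. Substituting it for $p$ and for $q$ yields
\[
\sup_{g\in\G}|\bar\ZZ_n(g)-\widetilde\ZZ_n(g)|\le 2MW_{nm}+2A_n\,\omega\Big(\frac1m+\frac{A_n}{\sqrt n}\Big)+MA_nL_{nm},
\]
where $L_{nm}=\sum_{\y\in\Y_m}\big|\int1\{\pi_m(\x)=\y\}\,\d(\FF_n-C)(\x)\big|$. For fixed $m$, the law of large numbers gives $L_{nm}\to0$ almost surely.

If $A_n\le K$ and $n\ge K^2m^2$, the bound is at most $2MW_{nm}+2K\omega(2/m)+MKL_{nm}$. By (\ref{donsker}), taking first $K$, then $m$ and then $n$ large makes it arbitrarily small with probability arbitrarily close to one. Hence $\bar\ZZ_n$ has the same weak limit as $\widetilde\ZZ_n$.
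\qed

\appendix

\section{Integration by parts}

The formula in Appendix~A of RWZ is a $d$-fold product of a univariate identity. Like RWZ, we use Fubini's theorem, but no cancellation of terms is required. We work on the unit cube, to which any box can be rescaled. See Ansari~(2022) for related formulas on more general domains.

\begin{theorem}[RWZ, Appendix A]
For $f,g\in\DD$,
\[
\int_{(\0,\1]}f\,\d g=\sum_{I,J,K}(-1)^{|I|+|J|}\int_{(\0_I,\1_I]}g(\x_I-:\0_J:\1_K)\,\d f(\x_I:\0_J:\1_K).
\]
The sum is over all disjoint sets $I,J,K$ with union $\{1,\ldots,d\}$, and $\x_I-$ denotes the limit from the left in the coordinates $I$. For $I=\emptyset$, the integral stands for $(fg)(\0_J:\1_K)$.
\end{theorem}

\begin{proof}
For $s,t\in[0,1]$ we have $1\{s\le t,\ t>0\}=1-1\{s=t=0\}-1\{t<s\}$. Multiplying over the coordinates,
\[
1\{\s\le\t,\ \t>\0\}=\sum_{I,J,K}(-1)^{|I|+|J|}\,1\{\t_I<\s_I,\ \s_J=\t_J=\0_J\}.
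\]
Integrate with respect to $\mu_f(\d\s)\,\mu_g(\d\t)$, where $\mu_f$ and $\mu_g$ are the measures of $f$ and $g$. The left side becomes $\int_{(\0,\1]}f\,\d g$. On the right, integrating the indicator over $\t$ gives $g(\s_I-:\0_J:\1_K)$ if $\s_I>\0_I$ and $\s_J=\0_J$, and zero otherwise. It remains to note that the restriction of $\mu_f$ to $\{\s_J=\0_J\}$, projected onto the coordinates $I$, has distribution function $\x_I\mapsto f(\x_I:\0_J:\1_K)$.
\end{proof}

\end{document}
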